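\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Gd}{\operatorname{Gd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\coind}{\operatorname{Coind}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\II}{\mathsf{I}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\oa}{\bar{0}}
\newcommand{\ob}{\bar{1}}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scO}{s\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
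\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ddef}[subsubsection]{Definition}

\title[The Gorenstein property of super category $\cO$]{A short proof of the Gorenstein property of category~$\cO$ for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gorenstein projective objects, G-dimension, Lie superalgebras, category~$\cO$}
\subjclass[2010]{17B55; 18G25; 17B10}

\begin{document}

\begin{abstract}
Coulembier proved that parabolic category~$\cO$ for a classical Lie superalgebra $\fg$ is Gorenstein, and that the G-dimension of a module is the projective dimension of its restriction to~$\fg_{\oa}$. We prove this directly from the definitions, with the same bound on the dimension.

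The proof needs neither Frobenius extensions nor any structure theory of Gorenstein projective objects. Both are replaced by the finite dimensional module $\End_{\mC}(U(\fg)/U(\fg)\fg_{\oa})$, whose tensor product with any module is both induced and coinduced for formal reasons.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the following {\bf theorem} of Coulembier, \cite[Theorem~7.2.1]{Co}, which is the result that the theory in \cite{Co} was built to explain. {\em For a classical Lie superalgebra~$\fg$ with parabolic subalgebra~$\fp$, the category $\scO(\fg,\fp)$ is $d$-Gorenstein for $d=2\ell(w_0)-2\ell(w_0^{\fp})$. A module is Gorenstein projective precisely when its restriction to $\fg_{\oa}$ is projective, and its G-dimension is the projective dimension of that restriction.} We give a simpler proof, for all such $\fg$ and~$\fp$.

The known route to the theorem has three steps. The first is the theorem of Bell and Farnsteiner~\cite{BF} that $U(\fg)$ is a Frobenius extension of $U(\fg_{\oa})$, so that induction and coinduction agree up to a twist. The second transfers G-dimensions along Frobenius extensions. In \cite{Co} this passes through Iwanaga-Gorenstein rngs with enough idempotents. The shortest treatment we know is that of Chen and Ren, \cite[Theorem~3.2]{CR}; see also \cite{Ren, Zhao} for rings. It rests on Holm's theorems \cite{Holm} that Gorenstein projective objects are closed under extensions and direct summands, and that the G-dimension can be read off from any projective resolution. The third step is the global dimension of parabolic category~$\cO$ for $\fg_{\oa}$. This is quoted from \cite{CM}, where it is computed with the help of Koszul duality.

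We remove the first step. Set $A=U(\fg)/U(\fg)\fg_{\oa}$. Then $A\otimes M$ is an induced and $A^\ast\otimes M$ a coinduced module, for every $\fg$-module $M$. There is no need to compare the two, since for $E=A\otimes A^\ast$ the module $E\otimes M$ is of both kinds:
$$\Hom_{\fg}(E\otimes M,N)\;\cong\;\Hom_{\fg_{\oa}}(M,A\otimes N)\;\cong\;\Hom_{\fg}(M,E\otimes N).$$
The left isomorphism produces exact complexes of projective modules, and the right one shows that they are totally acyclic. The second step then takes a few lines and uses none of Holm's theorems. Of the third step only an inequality is needed, and we prove it with a Koszul complex. Apart from the PBW theorem and elementary homological algebra, the only results we quote are the classical facts on reductive Lie algebras listed in~\ref{facts}.

The idea of obtaining complete resolutions from tensor products is not new. The coresolution~\eqref{cores} is modelled on one which Cornick and Kropholler \cite{CK} introduced for groups, see also \cite[Section~4]{St}. The closest result we know is due to Coulembier and Heng, \cite[Theorem~1.1(iii)]{CH}. They describe Gorenstein projective objects in module categories over a finite tensor category by acting with a totally acyclic complex for the unit object. The role of the Frobenius property is played there by the fact that projective and injective objects in the tensor category coincide. We use no statement of that kind, and the finite dimensional weight modules of $\fg$ do not in general form a finite category. What we add to these ideas is the choice of $E$ and the shortcut it allows. The theorems in \cite{CH, CR} of course apply to many categories which we do not consider.

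In Part~1 we give a criterion for an exact functor to compute G-dimensions. In Part~2 we apply it. Section~\ref{SecE} introduces the module $E$, Section~\ref{SecEven} proves the bound for $\fg_{\oa}$, and Section~\ref{SecO} concludes with the theorem.

\part{Abelian categories}

\section{Gorenstein homological algebra}\label{SecAb}

\subsection{Definitions}
Let $\cC$ be an abelian category with enough projective objects. Our terminology agrees with \cite{Co}.

\subsubsection{}\label{syz}
The {\bf syzygies} of a chain complex $T_\bullet$ are the objects $\Omega^i(T_\bullet)=\coker(T_{i+1}\to T_i)$. Recall that if $\pd_{\cC}X\le n$, then in any exact sequence
$$0\to K\to P_{n-1}\to\cdots\to P_0\to X\to 0$$
with all $P_i$ projective, $K$ is projective too. For $n=0$ we read this as $K=X$.

\begin{ddef}
An exact complex $(T_i)_{i\in\mZ}$ of projective objects is {\bf totally acyclic} if $\Hom_{\cC}(T_\bullet,P)$ is exact for every projective $P$. The syzygies of such complexes are the {\bf Gorenstein projective} objects. The {\bf G-dimension} $\Gd_{\cC}X$ is the least length of a resolution of $X$ by Gorenstein projective objects.
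\end{ddef}

\begin{ddef}
A $\mC$-linear abelian category is $\mathsf{lfp}$ if its objects have finite length, its morphism spaces are finite dimensional, and it has enough projective and injective objects. Such a category is {\bf $d$-Gorenstein} if every object has G-dimension at most $d$.
\end{ddef}

\subsection{A criterion}

\begin{prop}\label{PropCrit}
Let $\RR:\tC\to\cC$ be an exact functor between abelian categories with enough projective objects. Assume that $\RR$ preserves projective objects, that $\cC$ has global dimension at most $d\in\mN$, and that the following hold.
\begin{enumerate}[(a)]
\item If $\RR M$ is projective, there is an exact sequence $0\to M\to P\to M'\to 0$ in $\tC$ with $P$ and $\RR M'$ projective.
\item If $P\in\tC$ is projective, the functor $\Hom_{\tC}(-,P)$ is a direct summand of $\Hom_{\cC}(\RR-,N)$ for some $N\in\cC$.
\end{enumerate}
Then $M\in\tC$ is Gorenstein projective if and only if $\RR M$ is projective. Moreover, we have $\Gd_{\tC}M=\pd_{\cC}\RR M\le d$ for all $M\in\tC$.
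\end{prop}
\begin{proof}
Let $T_\bullet$ be any exact complex of projective objects in $\tC$, with syzygies $\Omega^i$. By \ref{syz}, the exact sequences
$$0\to\RR\Omega^i\to\RR T_{i-1}\to\cdots\to\RR T_{i-d}\to\RR\Omega^{i-d}\to0$$
show that every $\RR\Omega^i$ is projective. In particular, $\RR$ sends Gorenstein projective objects to projective ones. It also follows that $\RR T_\bullet$ is split exact. Hence $\Hom_{\cC}(\RR T_\bullet,N)$ is exact for all $N$, and $T_\bullet$ is totally acyclic by~(b).

Conversely, let $\RR M$ be projective. Iterating (a) gives a coresolution of $M$ by projective objects. Splice it with a projective resolution of $M$. The resulting complex has $M$ as a syzygy and is totally acyclic by the first paragraph, so $M$ is Gorenstein projective.

Now take any $M$ and set $n=\pd_{\cC}\RR M\le d$. Since $\RR$ turns a resolution by Gorenstein projective objects into a projective resolution, we have $n\le\Gd_{\tC}M$. If $K$ is the $n$th syzygy of a projective resolution of $M$, then $\RR K$ is projective by \ref{syz}. Thus $K$ is Gorenstein projective and $\Gd_{\tC}M\le n$.
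\end{proof}

\begin{rem}
Conditions (a) and (b) hold for a Frobenius extension in the sense of \cite{Co}, with left adjoint $\II$ and right adjoint $\CC$. For (a) take the unit $M\to\CC\RR M$, which splits after applying~$\RR$. For (b) note that $P$ is a summand of $\II\RR P$, which is of the form $\CC N$. This recovers the formula for G-dimensions in \cite[Proposition~5.3.4]{Co}. We will not use this remark.
\end{rem}

\part{Lie superalgebras}

The ground field is $\mC$ throughout this part.

\section{Modules which are both induced and coinduced}\label{SecE}

Let $\fg=\fg_{\oa}\oplus\fg_{\ob}$ be a finite dimensional Lie superalgebra.

\subsection{Supermodules}

\subsubsection{}
Modules over $\fg$ and its subalgebras are $\mZ_2$-graded, and their morphisms are even. For $\fg$-modules $M$ and $N$, the spaces $M\otimes N\cong N\otimes M$ and $\Hom_{\mC}(M,N)$ are $\fg$-modules by the usual sign rule. For a finite dimensional module $V$, we have $V^{\ast\ast}\cong V$ and
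\begin{equation}\label{dual}
\Hom_{\fg}(V\otimes M,N)\;\cong\;\Hom_{\fg}(M,V^\ast\otimes N).
\end{equation}
For a module $Y$ over a subalgebra $\fk\subset\fg$, we have
\begin{equation}\label{tensor}
\Hom_{\fg}\big((U(\fg)\otimes_{U(\fk)}Y)\otimes M,\,N\big)\;\cong\;\Hom_{\fk}(Y\otimes M,N),
\end{equation}
since both sides are $\Hom_{\fk}(Y,\Hom_{\mC}(M,N))$. These isomorphisms are natural. By Yoneda's lemma, \eqref{tensor} is the familiar {\bf tensor identity} $(U(\fg)\otimes_{U(\fk)}Y)\otimes M\cong U(\fg)\otimes_{U(\fk)}(Y\otimes M)$.

\subsubsection{}
The restriction functor $\res$ from $\fg$ to $\fg_{\oa}$ has left adjoint $\ind=U(\fg)\otimes_{U(\fg_{\oa})}-$ and right adjoint $\coind=\Hom_{U(\fg_{\oa})}(U(\fg),-)$, where the latter comprises maps of both parities. Antisymmetrisation embeds the exterior algebra $\Lambda\fg_{\ob}$ in $U(\fg)$ as a submodule for the adjoint action of $\fg_{\oa}$. By the PBW theorem, a basis of this subspace is a basis of $U(\fg)$ as a left and as a right $U(\fg_{\oa})$-module. Therefore
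\begin{equation}\label{PBW}
\res\circ\ind\;\cong\;\Lambda\fg_{\ob}\otimes-\qquad\mbox{and}\qquad\res\circ\coind\;\cong\;(\Lambda\fg_{\ob})^\ast\otimes-.
\end{equation}

\subsection{The module $E$}

\subsubsection{}
We introduce the $\fg$-modules
$$A:=\ind\mC,\qquad E:=\End_{\mC}(A)\cong A\otimes A^\ast,\qquad \overline{E}:=E/\mC\,\mathrm{id}_A.$$
By \eqref{PBW} we have $\res A\cong\Lambda\fg_{\ob}$, so $A$ is finite dimensional and non-zero. The identity of $A$ and the supertrace thus give a monomorphism and an epimorphism of $\fg$-modules
\begin{equation}\label{unit}
\mC\hookrightarrow E\qquad\mbox{and}\qquad E\tto\mC.
\end{equation}

\begin{lemma}\label{LemE}
There are isomorphisms, natural in the $\fg$-modules $M$ and $N$,
$$\Hom_{\fg}(E\otimes M,N)\;\cong\;\Hom_{\fg_{\oa}}(\res M,\res(A\otimes N))\;\cong\;\Hom_{\fg}(M,E\otimes N).$$
\end{lemma}
\begin{proof}
All three spaces are $\Hom_{\fg}(A\otimes M,A\otimes N)$. For the outer two this is \eqref{dual}. For the middle one it is \eqref{tensor}, with $\fk=\fg_{\oa}$ and $Y=\mC$.
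\end{proof}

\section{Category $\cO$ for reductive Lie algebras}\label{SecEven}

In this section only, $\fg$ is a reductive Lie algebra and modules are ungraded. We fix a parabolic decomposition $\fg=\fu^-\oplus\fl\oplus\fu^+$ and a Cartan subalgebra $\fh\subset\fl$. Set $\fp=\fl\oplus\fu^+$ and $r=\dim\fu^{\pm}$.

\subsection{Classical facts}

\subsubsection{}
The category $\cO=\cO(\fg,\fp)$ consists of the finitely generated, locally $U(\fu^+)$-finite $\fg$-modules which are direct sums of finite dimensional simple $\fl$-modules. It contains the parabolic Verma modules $\Delta(V)=U(\fg)\otimes_{U(\fp)}V$, where $V$ is a finite dimensional simple $\fl$-module with $\fu^+V=0$. A {\bf Verma flag} is a finite filtration with subquotients of this form. A module with a Verma flag is free over $U(\fu^-)$, by the PBW theorem.

For a weight module $M$, we write $M^\vee$ for the direct sum of the duals of its weight spaces. The action is through the Chevalley anti-involution, which fixes $\fh$ and exchanges $\fu^+$ and $\fu^-$.

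\subsubsection{}\label{facts}
We use the following facts. For (1)--(3) see \cite[Chapters~1, 3 and~9]{Hu}; the reductive case follows from the semisimple one since the centre of $\fg$ acts diagonalisably. For (4) see \cite[\S9]{BGG}.
\begin{enumerate}[(1)]
\item The category $\cO$ is closed under submodules, quotients, the exact duality $M\mapsto M^\vee$, and tensor products with finite dimensional weight modules. Its objects have finite length and finite dimensional weight spaces, and its morphism spaces are finite dimensional.
\item It has enough projective objects, and these have Verma flags. By duality it has enough injective objects.
\item Each object is the direct sum of its generalised eigenspaces for the centre of $U(\fg)$. Each $\Delta(V)$ has a central character, and a given central character occurs for only finitely many $V$.
\item The relative Koszul complex, with terms $U(\fg)\otimes_{U(\fp)}\Lambda^i(\fg/\fp)$ for $0\le i\le r$, is a resolution of the trivial $\fg$-module.
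\end{enumerate}

\subsection{The global dimension}
The following bound is known, see \cite[Theorem~19]{CM} for the exact value on each integral block. We prove it to make clear that nothing deep is being assumed. The argument combines the weak resolution of \cite{BGG} with the usual estimate by standard and costandard filtration dimensions, as in \cite[Section~2]{Pa}.

\begin{prop}\label{PropEven}
The global dimension of $\cO$ is at most $2r$.
\end{prop}
\begin{proof}
First we show that each $M\in\cO$ has a resolution of length at most $r$ by objects with Verma flags. We may assume that $M$ has a generalised central character $\chi$. Tensoring the complex in \ref{facts}(4) with $M$ gives, by the tensor identity, a resolution of $M$ with terms
$$D_i=U(\fg)\otimes_{U(\fp)}(\Lambda^i(\fg/\fp)\otimes M),\qquad 0\le i\le r.$$
The $\fp$-module $\Lambda^i(\fg/\fp)\otimes M$ is locally finite and of at most countable dimension. It is therefore the union of an ascending chain of submodules with finite dimensional simple subquotients $V$, on which $\fu^+$ necessarily acts trivially. Each $V$ occurs finitely often, since weight spaces are finite dimensional. So $D_i$ is the union of a chain of objects of $\cO$ with subquotients $\Delta(V)$, and by \ref{facts}(3) only finitely many of these have central character $\chi$. The generalised $\chi$-eigenspace of $D_\bullet$ is a direct summand of the complex, and is the required resolution.

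Next we show that $\Ext^j_{\cO}(X,Y^\vee)=0$ for $j>0$, if $X,Y\in\cO$ have Verma flags. We may take $Y=\Delta(V)$. Naturally in $Z\in\cO$, we have
$$\Hom_{\fg}(Z,\Delta(V)^\vee)\;\cong\;\Hom_{\fg}(\Delta(V),Z^\vee)\;\cong\;\Hom_{\fp}(V,Z^\vee)\;\cong\;\Hom_{\fl}(Z/\fu^-Z,V^\vee).$$
An augmented projective resolution $P_\bullet\to X\to0$ consists of free $U(\fu^-)$-modules, so it splits over $U(\fu^-)$. Applying $Z\mapsto Z/\fu^-Z$ thus gives an exact complex of semisimple $\fl$-modules. This stays exact under $\Hom_{\fl}(-,V^\vee)$, which proves the vanishing.

Finally, for $M,N\in\cO$, take resolutions $X_\bullet$ of $M$ and $Y_\bullet$ of $N^\vee$ as in the first paragraph. Dimension shifting along the coresolution $Y_\bullet^\vee$ of $N$ gives $\Ext^j_{\cO}(X_i,N)=0$ for $j>r$. Shifting along $X_\bullet$ then gives $\Ext^j_{\cO}(M,N)=0$ for $j>2r$.
\end{proof}

\section{Super category $\cO$}\label{SecO}

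Let $\fg$ be a {\bf classical} Lie superalgebra: it is finite dimensional, $\fg_{\oa}$ is reductive, and $\fg_{\ob}$ is a semisimple $\fg_{\oa}$-module. Simplicity of $\fg$ is not assumed.

\subsection{Parabolic category $\cO$}

\subsubsection{}
Fix a parabolic decomposition $\fg=\fu^-\oplus\fl\oplus\fu^+$ in the sense of \cite[Section~2.4]{Ma}, and set $\fp=\fl\oplus\fu^+$. We only need that the summands are subalgebras whose even parts form a parabolic decomposition of $\fg_{\oa}$. Let $w_0$ and $w_0^{\fp}$ be the longest elements of the Weyl groups of $\fg_{\oa}$ and $\fl_{\oa}$. Their lengths count positive roots, so
$$d\;:=\;2\ell(w_0)-2\ell(w_0^{\fp})\;=\;2\dim\fu^+_{\oa}.$$

\subsubsection{}
The category $\tC=\scO(\fg,\fp)$ consists of the finitely generated, locally $U(\fu^+)$-finite $\fg$-modules which are direct sums of finite dimensional simple $\fl_{\oa}$-modules. The category $\cC=\scO(\fg_{\oa},\fp_{\oa})$ is a sum of two copies of $\cO(\fg_{\oa},\fp_{\oa})$, one for each parity. By Section~\ref{SecEven}, $\cC$ is $\mathsf{lfp}$ and has global dimension at most $d$. The next lemma is standard, see e.g.~\cite{Ma}.

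\begin{lemma}\label{LemO}${}$
\begin{enumerate}[(i)]
\item A $\fg$-module $M$ is in $\tC$ if and only if $\res M$ is in $\cC$.
\item The category $\tC$ is $\mathsf{lfp}$, and $\res:\tC\to\cC$ preserves projective objects.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds since $U(\fg)$ and $U(\fu^+)$ are finitely generated, on either side, over $U(\fg_{\oa})$ and $U(\fu^+_{\oa})$ respectively. Hence $\tC$ is abelian, with objects of finite length and finite dimensional morphism spaces. By (i) and \eqref{PBW}, $\ind$ and $\coind$ are exact functors $\cC\to\tC$. By adjunction, $\res$ and $\ind$ then preserve projective objects and $\coind$ preserves injective objects. Maps $Q\tto\res M\hookrightarrow I$, with $Q$ projective and $I$ injective, give $\ind Q\tto M\hookrightarrow\coind I$. So $\tC$ has enough of both.
\end{proof}

\subsection{The Gorenstein property}

\begin{thm}[{\cite[Theorem~7.2.1]{Co}}]\label{Main}${}$
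\begin{enumerate}[(i)]
\item The category $\scO(\fg,\fp)$ is $\mathsf{lfp}$ and $d$-Gorenstein, for $d=2\ell(w_0)-2\ell(w_0^{\fp})$.
\item A module $M\in\scO(\fg,\fp)$ is Gorenstein projective if and only if $\res M$ is projective in $\scO(\fg_{\oa},\fp_{\oa})$.
\item Every $M\in\scO(\fg,\fp)$ satisfies $\Gd_{\scO(\fg,\fp)}M=\pd_{\scO(\fg_{\oa},\fp_{\oa})}\res M$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{LemO} and Proposition~\ref{PropEven}, it suffices to check conditions (a) and (b) of Proposition~\ref{PropCrit} for $\res:\tC\to\cC$. As $\fg_{\ob}$ is a finite dimensional weight module for $\fg_{\oa}$, so are $A$, $E$, $\overline{E}$ and their duals. Tensoring with them therefore preserves $\cC$ and $\tC$.

For (a), let $\res M$ be projective. From \eqref{unit} we obtain the exact sequence
$$0\to M\to E\otimes M\to\overline{E}\otimes M\to0.$$
The left isomorphism in Lemma~\ref{LemE} shows that $E\otimes M$ is projective in $\tC$. The module $\res(\overline{E}\otimes M)$ is projective in $\cC$ by \eqref{dual}, applied to $\fg_{\oa}$.

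For (b), let $P\in\tC$ be projective. The epimorphism $E\otimes P\tto P$ obtained from \eqref{unit} splits. So $\Hom_{\tC}(-,P)$ is a direct summand of $\Hom_{\tC}(-,E\otimes P)$. By the right isomorphism in Lemma~\ref{LemE}, the latter functor is $\Hom_{\cC}(\res-,\res(A\otimes P))$.
\end{proof}

\begin{rem}
The proof is explicit. For every Gorenstein projective $M\in\tC$, the sequence
\begin{equation}\label{cores}
0\to M\to E\otimes M\to E\otimes\overline{E}\otimes M\to E\otimes\overline{E}^{\otimes2}\otimes M\to\cdots
\end{equation}
is the right half of a totally acyclic complex.
\end{rem}

The Iwanaga-Gorenstein form of part (i) also follows from Lemma~\ref{LemE}.

\begin{cor}
In $\scO(\fg,\fp)$, injective modules have projective dimension at most $d$ and projective modules have injective dimension at most $d$.
\end{cor}
\begin{proof}
If $P_\bullet$ is a projective resolution of $M$, then $E\otimes P_\bullet$ is one of $E\otimes M$. Lemma~\ref{LemE} gives
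$$\Ext^j_{\tC}(E\otimes M,N)\;\cong\;\Ext^j_{\cC}(\res M,\res(A\otimes N))\;\cong\;\Ext^j_{\tC}(M,E\otimes N),$$
and the middle term vanishes for $j>d$. By \eqref{unit}, an injective $M$ is a direct summand of $E\otimes M$ and a projective $N$ is a direct summand of $E\otimes N$.
\end{proof}

\end{document}
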